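\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

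\title{K\"ahler--Einstein metrics on moduli spaces of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper produces K\"ahler--Einstein metrics on moduli spaces of stable
pairs of arbitrary rank over an elliptic curve $C$.

A pair $(E,\varphi)$ consists of a vector bundle $E$ of rank $r\ge2$, with
fixed determinant of degree $d$, and a non-zero section $\varphi$. Its
stability depends on a parameter $\tau$. The moduli spaces $M_\tau$ are
$\C^*$-quotients of a master space and are linked by flips \cite{Th},
\cite{OST}. At
\[
\tau_0=\frac{2d}{2r-1}
\]
the natural polarization is anticanonical. We assume that $d$ is prime to $r$
or to $r-1$, which is automatic in the two cases below. This member of the
chain then gives a Fano variety $X(C,r,d)$ of dimension $d-1$, and it is smooth
if $d$ is prime to $2r-1$. We prove two results about it.

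1. \emph{If $d$ is a prime power, then $X(C,r,d)$ is K-polystable, and hence
K\"ahler--Einstein, for every rank $r$ and every elliptic curve $C$}
(Theorem~\ref{MainA}).

2. \emph{For every $d\ge4$, the varieties $X(C,2,d)$ degenerate, as $C$
approaches the cusp, to the K-polystable toric Fano variety with polytope
\[
\Pi_d=\Bigl\{\,y\in\R^{\Z/d}\ \Big|\ \sum y_i=0,\quad y_i\ge-1,\quad
y_i+y_{i+1}\le1\,\Bigr\}.
\]
They are K-stable for all but finitely many elliptic curves $C$}
(Theorem~\ref{MainB}).

The K-stability of moduli spaces of bundles on curves is among the open
problems of Xu and Zhuang \cite{XZ}. In rank two and odd degree it was proved
by Keller \cite{Ke} for general curves and by Cheltsov and Ross \cite{CR} for
all curves. For pairs, the earlier results known to us concern threefolds. Zhao
\cite{Zha} treats the three-dimensional Thaddeus spaces of curves of genus two.
The variety $X(C,2,4)$ is the blow-up of $\PP^3$ in an elliptic quartic, whose
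K-moduli are described by Papazachariou \cite{Pa}. The second result above
gives K-stable moduli spaces of pairs in every dimension $\ge3$.

We do not solve the K\"ahler--Einstein problem for stable pairs in general.
Both proofs use the translations of $C$, and they say nothing about curves of
higher genus. In genus one, when $d$ is not a prime power, they leave open the
ranks $r\ge3$ and finitely many curves in rank two.

The first section contains two criteria for K-polystability. The first rests on
the fact that log canonicity of an anticanonical divisor is a birational
notion. A bound for equivariant log canonical thresholds can therefore be
carried from one end of a chain of flips to its Fano member, with no knowledge
of the walls in between. The second criterion passes from a K-polystable
variety with enough finite symmetry to its equivariant deformations.

In the second section we find the anticanonical parameter and show that one end
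of the chain is a projective space on which $C[d]$ acts through the Heisenberg
group. This gives the first result. For the second we compute the limit of the
anticanonical ring along the Tate curve.

Several of the ideas are borrowed. Proposition~\ref{Heis} is due to Cheltsov
and Shramov \cite{CS} for prime degree, and the combination of Nadel vanishing
with a finite group action also plays a central part in \cite{CR}. The use of a
degeneration of the curve follows \cite{Ke}. The description of forms by
symmetric sections, and the conditions $a_i+a_{i+1}\le k$ in
Section~\ref{Limit}, go back to Feigin and Stoyanovsky \cite{FS}.

\subsection*{Conventions}

Varieties are complex, except for generic fibres of families. A \emph{Fano
variety} is a normal projective variety $X$ with klt singularities and $-K_X$
ample. On a singular one, K\"ahler--Einstein metrics are understood in the
usual weak sense. We put $R(X)=\bigoplus_{j\ge0}H^0(X,-jK_X)$. We write
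$\PP(V)$ for the space of one-dimensional quotients of $V$, and $\mu(F)$ for the
slope of a bundle $F$.

\section{Two criteria for K-polystability}

\subsection{Background material from K-stability}

Let $X$ be a Fano variety of dimension $n$, and let $F$ be a prime divisor over
$X$. We denote by $A_X(F)$ its log discrepancy and by $S_X(F)$ the expected
vanishing order of $-K_X$ along $F$. We set
\[
T_X(F)=\sup\bigl\{\ord_F(s)/j\ \big|\ 0\ne s\in H^0(X,-jK_X),\ j>0\bigr\}.
\]
Then $S_X(F)\le\frac n{n+1}T_X(F)$. We use the following results, for which
\cite{Xu} is a general reference. Throughout, $G$ is a finite group acting on
$X$.

\begin{enumerate}
\item[(K1)] $X$ is K\"ahler--Einstein if and only if it is K-polystable. It is
K-stable if and only if it is K-polystable and $\Aut(X)$ is finite. See
\cite{LXZ} and the references there.

\item[(K2)] If $S_X(F)<A_X(F)$ for all $G$-invariant prime divisors $F$ over
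$X$, then $X$ is K-polystable \cite[Corollary 4.14]{Zhu}.

\item[(K3)] If $X$ is K-polystable, every special test configuration with
K-semistable central fibre is a product. If $X$ is K-semistable but not
K-polystable, it has a $G$-equivariant special test configuration with
K-semistable central fibre which is not a product \cite{LWX}, \cite{LZ},
\cite{Zhu}.

\item[(K4)] K-semistability and K-stability are open in $\Q$-Gorenstein
families of Fano varieties \cite{BL}, \cite{LXZ}, \cite{Xu}.

\item[(K5)] The stack of K-semistable Fano varieties is $\Theta$-reductive
\cite{ABHX}, \cite{AHH}. This means the following. Let $\X$ be a family of
K-semistable Fano varieties over a discrete valuation ring $B$. Then a special
test configuration of the generic fibre with K-semistable central fibre extends
uniquely to a $\Gm$-equivariant family of K-semistable Fano varieties over
$\A^1_B$ which equals $\X\times\Gm$ over $\Gm$.

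\item[(K6)] A toric Fano variety is K-polystable if and only if the barycentre
of its anticanonical polytope is the origin \cite{BB}.
\end{enumerate}

\subsection{Birational models of Heisenberg spaces}

Let $G=(\Z/d)^2$ act on $\PP=\PP(V)$, where $\dim V=d$. We call this a
\emph{Heisenberg action} if two generators of $G$ lift to automorphisms of $V$
whose commutator is a primitive $d$-th root of unity $\zeta$.

\begin{Prop}\label{Heis}
Suppose that $d$ is a power of a prime $p$. For a Heisenberg action, every
$G$-invariant effective $\Q$-divisor $D\sim_\Q-K_\PP$ is log canonical.
\end{Prop}

\begin{proof}
Suppose not. For some rational $c<1$, the multiplier ideal $\mathcal J$ of $cD$
defines a non-empty $G$-invariant subscheme $Z$ of dimension at most $d-2$.
Nadel's theorem gives $H^i(\mathcal J)=0$ for $i>0$, and $H^0(\mathcal J)=0$
because $Z\neq\emptyset$. So the Hilbert polynomial $h(j)=\chi(\OO_Z(j))$
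satisfies $h(0)=1$.

The two lifts act on $H^i(\OO_Z(j))$ with commutator $\zeta^j$. Taking
determinants shows that the order of $\zeta^j$ divides the dimension of this
space. Hence $p$ divides $h(j)$ for $0<j<d$. On the other hand,
$\deg h\le d-2$ implies
\[
\sum_{j=0}^{d-1}(-1)^j\binom{d-1}{j}h(j)=0 .
\]
Modulo $p$ this reads $1\equiv0$.
\end{proof}

An element of $H^0(X,-jK_X)$ is a rational pluri-anticanonical tensor, so it
makes sense on every birational model of $X$. Inclusions between the rings
$R(X)$ of birational varieties are meant in this sense.

\begin{Thm}\label{CritA}
Let $d$ be a prime power, and let $G$ act on $\PP$ by a Heisenberg action. Let
$X$ be a Fano $G$-variety which is equivariantly birational to $\PP$, with
$R(X)\subset R(\PP)$. Then $X$ is K-polystable.
\end{Thm}

\begin{proof}
Let $0\ne s\in H^0(X,-jK_X)$, and let $F$ be a prime divisor on a smooth model
$Y$ of $X$. Then
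\[
A_X(F)-\tfrac1j\ord_F(\dv_X s)=A_\PP(F)-\tfrac1j\ord_F(\dv_\PP s).
\]
Indeed, both sides equal $1+e/j$, where $e$ is the order along $F$ of the
$j$-canonical form $s^{-1}$ on $Y$.

The divisor $\frac1j\dv_\PP s$ is effective by assumption. Its average over $G$
is log canonical by Proposition~\ref{Heis}. If $F$ is $G$-invariant, averaging
does not change the order along $F$, so the right-hand side is non-negative.
Thus $S_X(F)<T_X(F)\le A_X(F)$ for all invariant $F$, and (K2) applies.
\end{proof}

\subsection{Equivariant deformations}

\begin{Thm}\label{CritB}
Let $\X$ be a flat projective family of Gorenstein Fano varieties over
$\C[[t]]$, with a fibrewise action of a finite group $G$. Suppose that the
special fibre $X_0$ is K-polystable and that $(\Lie\Aut(X_0))^G=0$. Then the
geometric generic fibre is K-polystable.
\end{Thm}

\begin{proof}
The geometric generic fibre is K-semistable by (K4). If it is not K-polystable,
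choose a $G$-equivariant test configuration as in (K3). After replacing $t$ by
a root, it is defined over $\C((t))$. Extend it by (K5) to a family
$\mathcal Y$ over $\A^1_{\C[[t]]}$. By uniqueness, $G$ acts on $\mathcal Y$ and
commutes with $\Gm$.

Over $t=0$ we obtain a special test configuration of $X_0$ with K-semistable
central fibre $Y_0$. By (K3) its total space is $X_0\times\A^1$. The action of
$G$ gives a family of representations on $\Lie\Aut(X_0)$ parametrized by
$\A^1$. The character of such a family is constant, so
$(\Lie\Aut(Y_0))^G=0$. It follows that $\Gm$ acts trivially on $Y_0$.

The spaces of anticanonical sections of the fibres of $\mathcal Y$ form
equivariant vector bundles, by Kawamata--Viehweg vanishing. Their weights along
$\{0\}\times\operatorname{Spec}\C[[t]]$ are therefore constant. So $\Gm$ also
acts trivially on the central fibre of the test configuration we started with.
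This configuration is then a product, a contradiction.
\end{proof}

\section{Stable pairs and their anticanonical moduli}

Fix an elliptic curve $C$, an integer $r\ge2$, and a line bundle $\Lambda$ on
$C$ of degree $d\ge2$, where $d$ is prime to $r$ or to $r-1$. Translations act
transitively on $\Pic^d(C)$, so the choice of $\Lambda$ is immaterial. Its
stabilizer is $G=C[d]$.

\subsection{Stable pairs}

We consider pairs $(E,\varphi)$ with $\rk E=r$, $\det E\cong\Lambda$ and
$0\ne\varphi\in H^0(E)$. Let $\tau$ be a rational number with
$d/r<\tau<d/(r-1)$. A pair is \emph{$\tau$-semistable} if for all subbundles
$0\ne F\ne E$
\[
\mu(F)\le\tau,\qquad\text{and}\qquad
\mu(E/F)\ge\tau\quad\text{if }\varphi\in H^0(F).
\]
It is \emph{$\tau$-stable} if these inequalities are strict. When
$\varphi\in H^0(F)$, the second inequality implies the first one in its strict
form. These conditions say that the framed module $E^\vee\to\OO_C$ is
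(semi)stable in the sense of \cite{HL1}, \cite{HL2} for $\delta=r\tau-d$.

By these papers there is a projective moduli space $M_\tau$, and $G$ acts on it
by translation. Call $\tau$ \emph{critical} if $r'\tau\in\Z$ for some $r'$ with
$0<r'<r$. For non-critical $\tau$ all semistable pairs are stable, $M_\tau$ is a
fine moduli space, and it does not change under small variations of $\tau$. The
next lemma is standard (compare \cite{LN}).

\begin{Lem}\label{Smooth}
If $\tau$ is not critical and $M_\tau\neq\emptyset$, then $M_\tau$ is smooth and
irreducible of dimension $d-1$.
\end{Lem}

\begin{proof}
Let $(E,\varphi)$ be semistable, and suppose that $\psi\colon E\to\OO_C$ is
non-zero. If $\psi\varphi=0$, then $\ker\psi$ violates the second inequality.
Otherwise $E=\OO_C\oplus\ker\psi$, and $\ker\psi$ violates the first. So
$H^1(E)=0$. The stable pairs thus form an open subset of the bundle with fibres
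$\PP(H^0(E)^\vee)$ over an open part of the stack of bundles with determinant
$\Lambda$. That stack is smooth and irreducible of dimension zero.
\end{proof}

\subsection{The ends of the chain}

Recall that for coprime rank and degree there is a unique stable bundle on $C$
with given determinant \cite{At}. We define a family of pairs parametrized by a
projective space $\PP$ of dimension $d-1$, in one of two ways.

\emph{Case} I: $d$ is prime to $r$. Let $E$ be the stable bundle of rank $r$
with determinant $\Lambda$, and let $\PP$ be the space of lines in $H^0(E)$.

\emph{Case} II: $d$ is prime to $r-1$. Let $E'$ be the stable bundle of rank
$r-1$ with determinant $\Lambda$, and let $\PP$ be the space of lines in
$\Ext^1(E',\OO_C)=H^0(E')^\vee$. An extension $0\to\OO_C\to E\to E'\to0$ is
viewed as a pair.

In both cases different points of $\PP$ give non-isomorphic pairs.

\begin{Lem}\label{Action}
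Translation defines a Heisenberg action of $G$ on $\PP$.
\end{Lem}

\begin{proof}
Consider Case I. By uniqueness, the translations in $G$ lift to $E$. As $E$ is
simple, commutators of lifts define a pairing $G\times G\to\mu_d$. Its $r$-th
power is the commutator pairing of $\det E=\Lambda$, which is non-degenerate.
So the pairing itself is non-degenerate. In Case II apply the same argument to
$E'$.
\end{proof}

\begin{Prop}\label{Codim}
Let $\tau_0=2d/(2r-1)$. The general pair in $\PP$ is $\tau_0$-stable. The pairs
in $\PP$ which are not $\tau_0$-semistable form a subset of codimension at least
two.
\end{Prop}

\begin{proof}
\emph{Case} I. Put $e(F)=\deg F-\tau_0\rk F$. Then $e(E)=-\tau_0/2$, and
$e(F)<0$ for all subsheaves $F\ne0$ of $E$. If $(E,\varphi)$ is not
$\tau_0$-stable, there is a proper subbundle $F$ with $\varphi\in H^0(F)$ and
$e(F)\ge-\tau_0/2$. Choose one with $e(F)$ maximal.

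We claim that $H^1(F)=0$. Otherwise there is a non-zero map
$\psi\colon F\to\OO_C$. If $\psi\varphi=0$, then $\ker\psi$ contains $\varphi$
and has $e(\ker\psi)>e(F)$. If $\psi\varphi\ne0$, then
$F=\OO_C\oplus\ker\psi$ and $e(F)\le-\tau_0$. Both are impossible.

Let $Q=E/F$ have rank $r_Q$ and degree $d_Q$. Then $h^0(F)=d-d_Q$. Since $E$ is
simple, $\Ext^1(F,Q)=\Hom(Q,F)^\vee=0$. So the Quot-scheme of $E$ has dimension
\[
s=\chi(F,Q)=r\,d_Q-r_Q\,d
\]
at $Q$, and $s\ge1$ because $E$ is stable. The sections $\varphi$ with given
$(r_Q,d_Q)$ therefore have codimension at least $d_Q-s$ in $\PP$.

The inequality $\mu(Q)\le\tau_0$ is equivalent to $d_Q\ge2s$, and it leaves only
finitely many $(r_Q,d_Q)$. So the codimension is at least $s\ge1$. If the pair
is not semistable, then $d_Q>2s$, and the codimension is at least $s+1\ge2$.

\emph{Case} II. If a proper subbundle $F$ contains $\varphi$, then $E/F$ is a
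quotient of $E'$, and $\mu(E/F)\ge d/(r-1)>\tau_0$. A pair which is not
$\tau_0$-stable thus has a subbundle $F$ with $\mu(F)\ge\tau_0$ which does not
contain $\varphi$. This $F$ injects into $E'$, and the extension class vanishes
on it. In particular $F\neq E'$.

The map $\Ext^1(E',\OO_C)\to\Ext^1(F,\OO_C)$ is onto, and its target has
dimension at least $d_F=\deg F$. As before, the Quot-scheme of $E'$ has
dimension
\[
s=\chi(F,E'/F)=d\rk F-(r-1)d_F\ge1
\]
at $E'/F$. So these pairs have codimension at least $d_F-s$. The inequality
$\mu(F)\ge\tau_0$ is equivalent to $d_F\ge2s$, and we conclude as in Case I.
\end{proof}

\subsection{The anticanonical parameter}

Let $M^-$ and $M^+$ be the moduli spaces for $\tau$ slightly smaller and
slightly larger than $\tau_0$. Let $X=X(C,r,d)$ be the normalization of the
closure of the stable locus in $M_{\tau_0}$. By Lemma~\ref{Smooth} and
Proposition~\ref{Codim}, the natural maps $M^\pm\to M_{\tau_0}$ induce
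birational morphisms $M^\pm\to X$. If $d$ is prime to $2r-1$, then $\tau_0$ is
not critical and $X=M^\pm$ is smooth.

\begin{Prop}\label{Fano}
$X$ is a Gorenstein Fano variety, and the morphisms $M^\pm\to X$ are crepant. In
particular $R(X)=R(M^\pm)$.
\end{Prop}

\begin{proof}
Let $M=M^\pm$, let $\OO\to\E$ be the universal pair on $M\times C$, and let
$\pi$ be the projection to $M$. Put $a=c_1(\E_x)$ for a point $x\in C$, and
$b=\pi_*\ch_2(\E)$. The line bundle $\det\E$ is the exterior product of
$\det\E_x$ and $\Lambda$, so $\pi_*c_1(\E)^2=2da$.

Deformations of a pair are governed by the complex $\End E\to E$. Hence, up to
a trivial summand, the class of $T_M$ in K-theory is
$R\pi_*\E-R\pi_*\End\E$. Grothendieck--Riemann--Roch gives
\begin{equation}\label{Kformula}
-K_M=b-(2rb-2da)=(2r-1)(\tau_0a-b).
\end{equation}

We compare this with the GIT-polarization of $M_{\tau_0}$. We use its
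description in \cite{HL1}, which is recalled in \cite[Theorem 2.4.3]{OST}. Take
$m\gg0$, and let $\V=\pi_*(\E^\vee(mx))$. This bundle has rank $N=rm-d$ and
first Chern class $b-ma$. The moduli space is constructed from the Gieseker maps
\[
\textstyle\bigwedge^r\V\longrightarrow
H^0(\Lambda^{-1}(rmx))\otimes\det\E_x^\vee,
\qquad
\V\longrightarrow H^0(\OO_C(mx))\otimes\OO_M ,
\]
with the linearization $\OO(1,\nu)$ determined by
$r\tau_0-d=N\nu/(r+\nu)$. The line bundles $\OO(1,0)$ and $\OO(0,1)$ induce the
rational classes $-a-\frac rNc_1(\V)$ and $-\frac1Nc_1(\V)$ on $M$. Since
$N/(r+\nu)=m-\tau_0$, the polarization pulls back to
\[
-a-\frac{r+\nu}{N}(b-ma)=\frac{r+\nu}{N}(\tau_0a-b).
\]
By \eqref{Kformula}, $-K_M$ is therefore the pull-back of an ample $\Q$-divisor
on $X$. So $M\to X$ is crepant and $X$ has canonical singularities. The divisor
$K_X$ is Cartier by the base point free theorem.
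\end{proof}

\begin{Thm}\label{MainA}
Let $d$ be a prime power. Then $X(C,r,d)$ is K-polystable, and so carries a
K\"ahler--Einstein metric, for every $r\ge2$ and every elliptic curve $C$.
\end{Thm}

\begin{proof}
A prime power is prime to $r$ or to $r-1$, so one of the two cases applies. Let
$\PP^\circ\subset\PP$ be the $\tau_0$-semistable locus.

In Case I all subbundles have slope at most $d/r$. So the pairs in $\PP^\circ$
are stable for $\tau$ slightly below $\tau_0$, and we put $M=M^-$. In Case II
all quotients by proper subbundles containing $\varphi$ have slope at least
$d/(r-1)$. So the pairs in $\PP^\circ$ are stable for $\tau$ slightly above
$\tau_0$, and we put $M=M^+$.

We obtain an injective $G$-equivariant morphism $\PP^\circ\to M$ between smooth
irreducible varieties of the same dimension. It is an open immersion. By
Propositions~\ref{Codim} and \ref{Fano},
\[
H^0(X,-jK_X)=H^0(M,-jK_M)\subset H^0(\PP^\circ,-jK_\PP)=H^0(\PP,-jK_\PP).
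\]
The assertion follows from Lemma~\ref{Action}, Theorem~\ref{CritA} and (K1).
\end{proof}

\begin{Rem}
Proposition~\ref{Heis} fails for $d=6$. In that case $V=\C^2\otimes\C^3$, and
the Segre threefold in $\PP^5$ is invariant. Three times a quadric through it,
averaged over $G$, has multiplicity $3$ along a subvariety of codimension $2$.
So the remaining degrees need another argument.
\end{Rem}

\subsection{Pairs of rank two}

From now on $r=2$ and $d\ge4$, and we work in Case II. Thus $\PP=\PP(V)$ with
$V=H^0(\Lambda)$, and $C\subset\PP$ is an elliptic normal curve.

\begin{Thm}\label{MainB}
Let $d\ge4$, and let $X_0$ be the toric variety of the polytope $\Pi_d$ with
respect to the lattice $\{y\in\Z^{\Z/d}\mid\sum y_i=0\}$.

{\rm i)} $X_0$ is a K-polystable Gorenstein Fano variety. It is the special
fibre of a flat projective family over $\C[[t]]$ whose generic fibre is
$X(C,2,d)$ for a Tate curve $C$.

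{\rm ii)} $X(C,2,d)$ is K-stable for all but finitely many complex elliptic
curves $C$. If $d$ is a prime power, it is K-stable for all of them.
\end{Thm}

We first describe the anticanonical ring. Put
\[
W_{m,k}=\{f\in S^mV\mid\mult_Cf\ge m-k\}.
\]
Clearly $W_{m,k}\cdot W_{m',k'}\subset W_{m+m',k+k'}$.

\begin{Lem}\label{Ring}
$X$ is isomorphic in codimension one to the blow-up of $\PP$ along $C$.
Consequently $R(X)=\bigoplus_jW_{dj,3j}$, and $\Aut(X)$ is finite.
\end{Lem}

\begin{proof}
The first statement is part of the picture of \cite{Th}; we check it in genus
one. Let $N_i$ be the moduli space for $d-i-1<\tau<d-i$, so that $N_0=\PP$.

The pairs which change their stability at $\tau=d-i$ are extensions of
$(\OO_C(Z),1)$ and $\Lambda(-Z)$ in one order or the other, with $Z$ effective
of degree $i$. Those in $N_{i-1}$ contain $\Lambda(-Z)$ as a subbundle, and they
depend on $2i-1$ parameters. Those in $N_i$ have a section vanishing along $Z$,
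and they form an irreducible family of dimension $d-i-1$. The codimensions are
$d-2i$ and $i$. Both are at least two when $2\le i\le d/3$. As $\tau_0=d-d/3$,
it follows that $X$ and $N_1$ are isomorphic in codimension one.

The morphism $N_0\to M_{d-1}$ is injective, so $N_0$ is the normalization of its
image. We obtain a birational morphism $N_1\to\PP$. Its exceptional locus is an
irreducible divisor $D$, which is the preimage of $C$. Since $C$ has codimension
$d-2$, we have $A_\PP(D)\ge d-2$. For the exceptional divisor $F$ of the blow-up
of $C$ this gives
\[
d-2=A_\PP(F)=A_{N_1}(F)+(A_\PP(D)-1)\ord_F(D)\ge A_{N_1}(F)+d-3 .
\]
So $A_{N_1}(F)=1$, and $F=D$ because $N_1$ is smooth.

The anticanonical class of the blow-up is $dH-(d-3)F$, where $H$ is the
hyperplane class. This yields the formula for $R(X)$. Finally, a vector field on
$X$ gives a vector field on $\PP$ tangent to $C$. It vanishes, because only
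finitely many projective transformations preserve $C$.
\end{proof}

Call a subset of $\Z/d$ \emph{sparse} if it contains no two consecutive
elements.

\begin{Lem}\label{Count}
The dimension of $W_{m,1}$ is at least the number of sparse subsets of $\Z/d$
with $m$ elements.
\end{Lem}

\begin{proof}
This is clear for $m\le1$ and for $m>d/2$. Let $2\le m\le d/2$. Distinguishing
whether a given element belongs to the subset or not, we find that the number in
question is
\[
\binom{d-m}{m}+\binom{d-m-1}{m-1}.
\]

Polarization identifies $S^mV$ with the space of symmetric sections of
$\Lambda^{\boxtimes m}$. These are the sections of a line bundle $\Lambda^{(m)}$
on the symmetric product $C^{(m)}$. Since $C$ spans $\PP$, such a section
vanishes on the diagonal divisor $\Delta$ exactly when all partial derivatives
of order $m-2$ of the form vanish on $C$. Hence
$W_{m,1}=H^0(\Lambda^{(m)}(-\Delta))$.

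The variety $C^{(m)}$ is a $\PP^{m-1}$-bundle over $\Pic^m(C)$. Let $\theta$ be
the class of a fibre and $\xi$ the class of $x+C^{(m-1)}$. Numerically,
$\Lambda^{(m)}\equiv d\xi$ and $\Delta\equiv2(m\xi-\theta)$
\cite[Chapter VIII]{ACGH}. Our line bundle thus has class $c\,\xi+2\theta$ with
$c=d-2m\ge0$. It has no higher direct images on $\Pic^m(C)$, so its cohomology
lies in degrees $0$ and $1$. Therefore
\[
\dim W_{m,1}\ge\chi(c\,\xi+2\theta)
=\binom{c+m-1}{m}+2\binom{c+m-1}{m-1}.
\]
By Pascal's rule this is the number above.
\end{proof}

\subsection{The limit of the anticanonical ring}\label{Limit}

Let $K=\C((t))$, and let $C$ be the Tate curve over $K$ with parameter $t^{2d}$.
The preceding lemmas apply to it, since $\overline K\cong\C$ as a field. The
theta series
\[
x_i(u)=\sum_{n\equiv i\ (d)}t^{n^2}u^n,\qquad i\in\Z/d,
\]
satisfy $x_i(t^{2d}u)=t^{-d^2}u^{-d}x_i(u)$. They form a basis of the space $V$
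of sections of a line bundle of degree $d$. Moreover
$x_i(t^{-2}u)=t^{-1}u\,x_{i-1}(u)$. So the cyclic shift $\sigma$ of the
coordinates preserves $C\subset\PP(V)$.

For a subspace $W\subset S^mV$, let $\overline W\subset\C[x]$ be the reduction
modulo $t$ of $W\cap\C[[t]][x]$. Then $\dim_\C\overline W=\dim_KW$.

\begin{Prop}\label{Monomial}
The space $\overline{W_{dj,3j}}$ has as a basis the monomials
$x^a=\prod x_i^{a_i}$ with
\begin{equation}\label{Ineq}
\sum a_i=dj,\qquad a_i+a_{i+1}\le3j\quad\text{for all }i\in\Z/d .
\end{equation}
\end{Prop}

\begin{proof}
For $z\in\C^*$, the point $u=z\,t^{-2i-1}$ of $C$ reduces to the point with
$(x_i:x_{i+1})=(1:z)$ and all other coordinates zero. Let $\ell_i$ be the
coordinate line containing these points. If an integral form $f$ lies in
$W_{m,k}$, its derivatives of order less than $m-k$ vanish on $C$, so their
reductions vanish on $\ell_i$. Every monomial of the reduction of $f$ therefore
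satisfies $a_i+a_{i+1}\le k$. This proves one inclusion.

For $k=1$, the monomials allowed by these inequalities are the products
$x_S=\prod_{i\in S}x_i$ with $S$ sparse. By Lemma~\ref{Count}, every such $x_S$
lies in $\overline{W_{|S|,1}}$. It remains to show that a monomial satisfying
\eqref{Ineq} with $j>0$ is a product of $k=3j$ monomials $x_S$.

Consider integers $g_i$ with $0\le g_i\le k-a_i-a_{i+1}$. Their sum takes every
value from $0$ to $dk-2dj=dj$, and $dj\ge k$. So we can choose them such that
\[
\sum(a_i+g_i)\equiv0\pmod k .
\]
Now lay out intervals $I_0,I_1,\dots,I_{d-1}$ one after the other around the
circle $\Z/k$. The interval $I_i$ has $a_i$ elements and is followed by a gap of
$g_i$ elements. By the congruence, the last gap ends where $I_0$ begins. Since
$a_i+g_i+a_{i+1}\le k$, the intervals $I_i$ and $I_{i+1}$ are disjoint for every
$i\in\Z/d$. Hence the sets $S_c=\{i\mid c\in I_i\}$, for $c\in\Z/k$, are sparse,
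and $x^a=\prod_cx_{S_c}$.
\end{proof}

\subsection{Proof of Theorem \ref{MainB}}

We begin with the toric variety. Write $y_i=h_i-h_{i-1}$, with
$h\in\R^{\Z/d}$ taken modulo constants. The inequalities of $\Pi_d$ become
integral bounds on differences of the $h_i$, so $\Pi_d$ is a lattice polytope.

The $2d$ linear forms $y_i$ and $-y_i-y_{i+1}$ are primitive, and $\Pi_d$ is the
set where they are all at least $-1$. They define $2d$ different facets. Indeed,
the point with $y_i=-1$ and all other coordinates $1/(d-1)$ satisfies just one
inequality with equality. So does the point with $y_i=y_{i+1}=1/2$ and all other
coordinates $-1/(d-2)$. Thus $X_0$ is a Gorenstein Fano variety with
anticanonical polytope $\Pi_d$. The barycentre of $\Pi_d$ is fixed by $\sigma$
and is therefore zero. By (K6), $X_0$ is K-polystable.

Next, $X_0$ has no Demazure roots. A root is a lattice vector on which one of
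the $2d$ forms takes the value $-1$ while the others are non-negative. A
non-zero lattice vector has a negative coordinate, so a root must be a
difference $e_l-e_i$ of two standard basis vectors. But $l$ has a neighbour
$l'\ne i$, and then $-y_l-y_{l'}$ is negative on $e_l-e_i$ as well. By
\cite{De}, the identity component of $\Aut(X_0)$ is the torus. Its Lie algebra
is $\C^{\Z/d}/\C$, and so
\begin{equation}\label{NoInv}
(\Lie\Aut(X_0))^\sigma=0 .
\end{equation}

Consider the graded $\C[[t]]$-algebra
\[
\mathcal R=\bigoplus_j\bigl(W_{dj,3j}\cap\C[[t]][x]\bigr).
\]
Its graded pieces are free of finite rank. The substitution $a_i=j+y_i$
identifies the solutions of \eqref{Ineq} with the lattice points of $j\Pi_d$. By
Proposition~\ref{Monomial}, we get $\mathcal R/t\mathcal R=R(X_0)$. By
Nakayama's lemma, $\mathcal R$ is finitely generated. So $\X=\Proj\mathcal R$ is
flat and projective, with special fibre $X_0$. By Lemma~\ref{Ring}, its generic
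fibre is $X(C,2,d)$. This proves i).

The shift $\sigma$ acts on $\X$. By \eqref{NoInv} and Theorem~\ref{CritB}, the
geometric generic fibre is K-polystable. By Lemma~\ref{Ring} and (K1), it is
K-stable.

Now let $C$ vary in the Legendre family. The spaces $M^+$ form a smooth
projective family, with relatively nef and big anticanonical class by
Proposition~\ref{Fano}. By Kawamata--Viehweg vanishing, its relative
anticanonical model is a flat family of Gorenstein varieties with fibres
$X(C,2,d)$. The $j$-invariant of the Tate curve is transcendental over $\C$, so
we have just shown that the geometric generic fibre of this family is K-stable.
By (K4), all but finitely many fibres are K-stable. The last statement of ii)
follows from Theorem~\ref{MainA} and Lemma~\ref{Ring}. \qed

\end{document}
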